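\documentclass[a4paper,10pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\PX}{\overline{P}_X}
\newcommand{\D}{\mathcal{D}}
\newcommand{\s}{\sigma}
\newcommand{\wt}{\widetilde}
\def\O{\mathcal O}

\begin{document}
\begin{center}
{\bf\large Trisecants and the Schottky problem for singular curves}
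\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\it Abstract.}
We prove that an irreducible degenerate principally polarized abelian variety is the compactified Jacobian of an irreducible nodal curve if and only if it has one generating trisecant. More generally, on any connected commutative algebraic group, a divisor with a generating system of trisecants is the pull-back of the theta divisor of an integral curve. Hyperelliptic curves and linear groups are treated as applications.

\section{Introduction}

Let $X$ be a smooth projective curve, $\Theta$ its theta divisor, and $\Theta_a$ the pull-back of $\Theta$ under translation by $a$. Pick four points $p_0,\ldots,p_3$ of $X$ and set $a_i=\O_X(p_0-p_i)$. By J.~Fay's formula \cite{F}, the three divisors
\begin{equation}
\label{pencil}
\Theta_{a_1}+\Theta_{a_2+a_3},\qquad \Theta_{a_2}+\Theta_{a_1+a_3},\qquad \Theta_{a_3}+\Theta_{a_1+a_2}
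\end{equation}
belong to a pencil. In other words, the Kummer variety has a trisecant line. G.~Welters conjectured \cite{W}, and I.~Krichever proved \cite{K}, that one such line characterizes Jacobians among indecomposable principally polarized abelian varieties.

When $X$ acquires nodes, its Jacobian degenerates to the compactified Jacobian in degree $g-1$, which is a stable semiabelic pair in the sense of V.~Alexeev \cite{A1}, \cite{A2}. The theta divisor of this pair was described by L.~Caporaso \cite{C}. Since then the Riemann singularity theorem has been extended to irreducible nodal curves \cite{CK}, and the Torelli theorem to stable curves \cite{CV}, \cite{APP}. Here we take up the Schottky problem: which degenerate abelian varieties come from curves?

The classical criteria that allow singular curves require a continuous structure, such as the whole KP hierarchy (M.~Mulase \cite{Mul}) or two translation structures on the divisor (J.~Little \cite{L}). The problem is raised for totally degenerate theta functions in \cite{AFMS}. Recent progress on degenerate trisecants, on singularities of theta divisors and on the $\Gamma_{00}$ conjecture (\cite{ACP}, \cite{HJ}, \cite{MP}, \cite{GS}) concerns abelian varieties.

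Our first result (Theorem~\ref{main}) needs no polarization. Let $G$ be any connected commutative algebraic group and $\Theta$ a divisor on it, extended to a suitable equivariant compactification $P$. Suppose that $a_1,\ldots,a_N\in G$, with $N\geq 3$, satisfy the trisecant condition three by three, and that their differences generate a Zariski dense subgroup of $G$ (Definition~\ref{tri}). We prove that $\Theta$ is the pull-back of the theta divisor of an integral curve $X$, under an equivariant map from $P$ to the compactified Jacobian, and that
$$
p_a(X)\leq h^0(\Theta,\O_\Theta(\Theta)).
$$
The converse also holds, and every integral curve, whatever its singularities, yields such data.

Our second result (Theorem~\ref{schottky}) solves the Schottky problem for irreducible stable curves. An irreducible degenerate principally polarized abelian variety is the compactified Jacobian of an irreducible nodal curve if and only if it has a single generating trisecant (\ref{pencil}). There is no restriction on its toric rank or on its abelian part.

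There are two limitations. Krichever's theorem has no generation hypothesis, while ours does; on the boundary it cannot be omitted (Example~\ref{needed}). Also, we do not characterize the Jacobians of reducible curves.

The plan of the proof is that of T.~Shiota \cite{S} and Krichever \cite{K}: solve a linear problem formally, use a finiteness statement to obtain a commutative ring, and turn the ring into a curve as in D.~Mumford's \cite{M1}. Abelian varieties with an arbitrary polarization were studied in this way by Krichever and Shiota \cite{KS}, and generation hypotheses go back at least to O.~Debarre \cite{D}. What we add is an algebraic construction of the formal solution which is valid on $P$, boundary included, even when $P$ is not normal. This gives the genus bound above, and the bound is what identifies the Jacobian. An outline is in \ref{idea}.

The rest of this section sets up the notation and proves Fay's formula in the form we need. Section~2 constructs the formal solution and Section~3 the curve. Section~4 deals with degenerate abelian varieties, and Section~5 with two applications.

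\subsection{Notation and conventions}

\begin{nota}
\label{pair}
The ground field is $\C$, and $G$ is a connected commutative algebraic group, written additively. A {\it $G$-pair} $(P,\Theta)$ consists of
\begin{enumerate}[(a)]
\item an integral projective variety $P$ satisfying Serre's condition $S_2$, with an action of $G$ having an open orbit with trivial stabilizer;
\item a nonzero effective Cartier divisor $\Theta\subset P$ containing no orbit.
\end{enumerate}
We do not assume $\Theta$ reduced, irreducible or ample. For $a\in G$ and a divisor $D$, we write $D_a$ for the pull-back of $D$ under $x\mapsto x+a$.

A prime divisor missing the open orbit is $G$-stable. Hence every component of $\Theta_a$ meets the open orbit, and $P$ is smooth at its generic point.
\end{nota}

\begin{remark}
\label{compactify}
Every nonzero effective divisor on $G$ comes from a $G$-pair with $P$ normal. Indeed, let $D$ be its closure in a smooth equivariant projective compactification. The sum $\mathcal J$ of the ideals of all the $D_a$ is $G$-stable, and trivial on $G$. Let $\pi$ be the normalized blow-up of $\mathcal J$, with source $P$, and write $\mathcal J\O_P=\O_P(-E)$. The translates of $\Theta=\pi^*D-E$ have no common point, so $\Theta$ contains no orbit.
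\end{remark}

\begin{nota}
For an integral projective curve $X$, let $\PX$ be the projective scheme parametrizing rank one torsion free sheaves $F$ with $\chi(F)=0$. It carries a universal sheaf and an action of $\Pic^0X$ (see \cite{AK}). We denote by $\Theta(X)\subset\PX$ the zero scheme of the determinant of cohomology; its support is defined by $h^0(F)\neq0$. If $X$ is nodal of genus $g$, then $\PX$ is the variety $\overline{P^{g-1}_X}$ of \cite{C}, and $\Theta(X)$ is irreducible by \cite[Theorem 3.1.2]{C}.
\end{nota}

\subsection{Trisecant systems}

\begin{defi}
\label{tri}
Let $(P,\Theta)$ be a $G$-pair and $N\geq3$. Elements $a_1,\ldots,a_N$ of $G$ form a {\it trisecant system} if the following hold.
\begin{enumerate}[(T1)]
\item No two of $\Theta,\Theta_{a_1},\ldots,\Theta_{a_N}$ have a common component.
\item There are rational functions $u_{ij}=-u_{ji}$ on $P$, for $i\neq j$, with Cartier divisors
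$$
\dv u_{ij}=\Theta+\Theta_{a_i+a_j}-\Theta_{a_i}-\Theta_{a_j},
$$
such that $u_{ij}+u_{jl}+u_{li}=0$ for distinct $i,j,l$.
\end{enumerate}
The system is {\it generating} if the differences $a_i-a_j$ generate a Zariski dense subgroup of $G$. A system with $N=3$ is called a {\it trisecant}.
\end{defi}

\begin{remark}
\label{square}
If $P$ is normal, then $\Pic^0P$ is an abelian variety. If $P$ is a stable semiabelic variety, it is semi-abelian \cite[\S4]{A1}. In both cases the pointed morphism $a\mapsto[\Theta_a-\Theta]$ is a homomorphism, by Rosenlicht's rigidity lemma. So functions with the divisors prescribed in (T2) exist. For $N=3$, and given (T1), condition (T2) then says exactly that the divisors (\ref{pencil}) lie in a pencil.
\end{remark}

\begin{prop}[Fay's formula]
\label{fay}
Let $P$ be as in \ref{pair}(a), and let $X$ be an integral curve with distinct smooth points $p_0,\ldots,p_N$. Let $\phi:G\to\Pic^0X$ be a homomorphism with $\phi(a_i)=\O_X(p_0-p_i)$. Let $\mu:P\to\PX$ be a $\phi$-equivariant morphism with image not contained in $\Theta(X)$. Then $D=\mu^*\Theta(X)$ satisfies {\rm(T2)}.

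More precisely, fix a formal parameter $t$ at $p_0$. For general $x\in P$, trivialize $F=\mu(x)$ formally at $p_0$. Let $s_0\in H^0(F(p_0))$ and $s_i\in H^0(F(2p_0-p_i))$ be the sections with leading terms $t^{-1}$ and $t^{-2}$. Then one can take the $u_{ij}$ defined by
\begin{equation}
\label{sij}
s_i-s_j=u_{ij}(x)s_0.
\end{equation}
\end{prop}

\begin{proof}
The sections exist and are unique, because $F$ and $F(p_0-p_i)$ have no cohomology. The $u_{ij}$ do not depend on the trivialization and satisfy the linear relations in (T2). We compute their divisors locally on $P$.

For $m\gg0$ the spaces $H^0(F(mp_0))$ form a vector bundle of rank $m$. Let $c_r$ be the linear form on it giving the coefficient of $t^{-r}$, and let $v_i$ be evaluation at $p_i$. For linear forms $\alpha,\beta$ set $[\alpha,\beta]=\alpha\wedge\beta\wedge c_3\wedge\cdots\wedge c_m$. Then $[c_1,c_2]$, $[v_i,c_2]$ and $[v_i,v_j]$ are local equations of $D$, $D_{a_i}$ and $D_{a_i+a_j}$. Cramer's rule and the Pl\"ucker relation give
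$$
u_{ij}=c_1(s_i)-c_1(s_j)=\frac{[v_i,c_1]}{[v_i,c_2]}-\frac{[v_j,c_1]}{[v_j,c_2]}=\frac{[v_i,v_j]\,[c_1,c_2]}{[v_i,c_2]\,[v_j,c_2]}.\qedhere
$$
\end{proof}

\begin{cor}
\label{exist}
Let $X$ be an integral curve of arithmetic genus $g\geq1$, and let $G=\Pic^0X$. Let $P$ be the normalization of the closure of $\Pic^{g-1}X$ in $\PX$; if $X$ is nodal we may also take $P=\PX$. Then $P$, with the pull-back $\Theta$ of $\Theta(X)$, is a $G$-pair having a generating trisecant system. If $X$ is nodal we can take $N=3$.
\end{cor}

\begin{proof}
If $F\in\PX$ has sections, then $h^0(F(q-p))=h^0(F)-1$ for general $p,q\in X$. So $\Theta$ contains no orbit. For nodal $X$, the variety $\PX$ is integral and Cohen--Macaulay (see Fact~\ref{facts}).

Take very general points $p_i$ and set $a_i=\O_X(p_0-p_i)$. Proposition~\ref{fay} gives (T2). If (T1) failed, two components of $\Theta$ would satisfy $E'=E+(p-q)$ for all smooth points $p,q$. Then $E=E'$ would be $G$-stable, which is impossible.

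Let $H\neq G$ be a closed subgroup. The image of $p-p_1$ in $G/H$ varies with $p$, so it has infinite order for very general $p$. By induction on $\dim H$, the system is generating for $N\geq g+1$. If $X$ is nodal, then $G$ is semi-abelian and has countably many closed subgroups. In that case $a_1-a_2$ alone generates a dense subgroup.
\end{proof}

\begin{nota}
\label{idea}
To prove the converse, we recover from the $u_{ij}$ the expansions $y_i$ of $s_i/s_0$ at the still unknown point $p_0$. These series must form a multiplicative cocycle on $\Z^N$ and satisfy $y_i-y_j=u_{ij}$.

At each order in $t$, the second condition determines the cocycle on the subgroup spanned by the differences $a_i-a_j$. The density of this subgroup is then used twice: to control the poles on all of $P$ (Lemma~\ref{glue}), and to extend the cocycle to $\Z^N$ (Lemma~\ref{extend}).

Next we attach to every $f\in\C((t))$ an infinitesimal deformation of $\Theta$. The kernel of this map gives the affine coordinate ring of the curve (Proposition~\ref{ring}).
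\end{nota}

\section{Technical groundwork}

In Sections 2 and 3 we fix a $G$-pair $(P,\Theta)$. Until Theorem~\ref{main}, $a_1,\ldots,a_N$ is a generating trisecant system on it.

\subsection{Cocycles and polar parts}

\begin{nota}
\label{not}
Let $L=\Z^N$, with basis $e_1,\ldots,e_N$. For $n\in L$ set $|n|=\sum n_i$, and let $\Lambda=\{n:|n|=0\}$. The group $L$ acts on $P$ through $e_i\mapsto a_i$. We write $\s^n$ for the pull-back by $n$, and set
$$
\s_i=\s^{e_i},\qquad \Theta_n=\s^n\Theta,\qquad \Theta_i=\Theta_{e_i},\qquad \Theta_{ij}=\Theta_{e_i+e_j}.
$$
By (T1), for distinct $i,j,l$ the divisor $\Theta_i$ has no component in common with $\Theta$, $\Theta_j$ or $\Theta_{ij}$. Likewise $\Theta_{ij}$ has none in common with $\Theta_{il}$.

Let $K=\C(P)$. Since the image of $\Lambda$ is dense in $G$, we have
\begin{equation}
\label{dense}
K^\Lambda=\C,\qquad\qquad \bigcap_{\lambda\in\Lambda}\Theta_\lambda=\emptyset .
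\end{equation}
A {\it cocycle} on $L$, or on $\Lambda$, is a map $\ell$ to $K$ such that $\ell(n+m)=\ell(n)+\s^n\ell(m)$.
\end{nota}

\begin{nota}
\label{hartogs}
Let $\D$ be the set of components of the divisors $\Theta_n$, $n\in L$. Consider the $L$-module
$$
\Pi=\bigoplus_{E\in\D}K/\O_{P,E},
$$
and denote by $[f]\in\Pi$ the class of $f\in K$. An element of $\Pi$ is {\it bounded by} an effective Cartier divisor $D$ if its entry at each $E$ comes from $\O_P(D)_E$.

We call $f\in K$ {\it tame} if it is regular outside finitely many $\Theta_n$. Since $P$ is $S_2$, a rational section of a line bundle is regular as soon as it is regular in codimension one. Therefore {\it the poles of a tame function can be checked along the divisors in $\D$}.
\end{nota}

\begin{lemma}
\label{glue}
Let $\ell$ be a cocycle on $\Lambda$ with tame values. Suppose that $[\ell(\lambda)]=(\s^\lambda-1)\bar\eta$ for all $\lambda$, where $\bar\eta\in\Pi$ is supported on $\Theta$. Then $\bar\eta$ is induced by a section $\eta\in H^0(P,K/\O_P)$, supported on $\Theta$, such that
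\begin{equation}
\label{lin}
\ell(n)\equiv(\s^n-1)\eta \mod \O_P
\end{equation}
for all $n\in\Lambda$. If $\bar\eta$ is bounded by $\Theta$, then $\eta\in H^0(\Theta,\O_\Theta(\Theta))$.
\end{lemma}

\begin{proof}
By \ref{hartogs}, $\ell(\lambda)$ is regular outside $\Theta\cup\Theta_\lambda$. Hence $\ell(\lambda')-\ell(\lambda)=\s^\lambda\ell(\lambda'-\lambda)$ is regular outside $\Theta_\lambda\cup\Theta_{\lambda'}$. The open sets $P\smallsetminus\Theta_\lambda$ cover $P$, by (\ref{dense}). So we may define $\eta$ to be $-\ell(\lambda)$ on $P\smallsetminus\Theta_\lambda$.

Taking $\lambda=0$ shows that $\eta$ is supported on $\Theta$. At a divisor $E\not\subset\Theta_\lambda$ the entries of $-[\ell(\lambda)]$ and $\bar\eta$ agree, so $\eta$ induces $\bar\eta$. On $P\smallsetminus\Theta_{n+\lambda}$, the section $(\s^n-1)\eta$ is represented by $-\s^n\ell(\lambda)+\ell(n+\lambda)=\ell(n)$. The last assertion follows from \ref{hartogs}.
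\end{proof}

\begin{lemma}
\label{extend}
Let $\eta\in H^0(P,K/\O_P)$, and let $\ell$ be a cocycle on $\Lambda$ satisfying (\ref{lin}). Then $\ell$ extends to a cocycle on $L$ satisfying (\ref{lin}) for all $n\in L$.
\end{lemma}

\begin{proof}
The section $\eta$ defines a $\Ga$-torsor $Y\to P$ with a rational fiber coordinate $\zeta$: if $\eta_U\in K$ represents $\eta$ on $U$, then $\zeta-\eta_U$ is a regular fiber coordinate over $U$. A birational map $(x,\zeta)\mapsto(x+a,\zeta+f(x))$ is an automorphism of $Y$ exactly when $f$ represents the difference between the translate of $\eta$ by $a$ and $\eta$. So the cocycles satisfying (\ref{lin}) are the liftings of the action to the torsor.

Let $\mathcal G$ be the group of all automorphisms of $Y$ of this form, with $a\in G$. It is an algebraic group. Indeed, $Y$ corresponds to an extension $0\to\O_P\to\mathcal E\to\O_P\to0$, and $\mathcal G$ parametrizes the isomorphisms of extensions between $\mathcal E$ and its translates. As $P$ is projective, this functor is represented by a scheme of finite type over $G$.

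The Zariski closure $H$ of the image of $\Lambda$ in $\mathcal G$ is commutative. Its image in $G$ is closed and dense, so $a_1$ lifts to an element of $H$. This element commutes with $\Lambda$, and therefore extends the action to $L=\Lambda\oplus\Z e_1$.
\end{proof}

\subsection{The formal solution}

We write $\cyc$ for a sum over the cyclic permutations of three distinct indices $i,j,l$. The next lemma is a form of the theorem of the cube.

\begin{lemma}
\label{cube}
The function $c_{ijl}=\s_l(u_{ij})/u_{ij}$ is symmetric in $i,j,l$.
\end{lemma}

\begin{proof}
We may replace $P$ by its normalization. By \ref{square}, for all $a,b\in G$ there is a function $u_{a,b}$, unique up to a scalar, with divisor $\Theta+\Theta_{a+b}-\Theta_a-\Theta_b$. By the seesaw theorem it can be chosen algebraically in $(a,b)$, locally on $G^2$. The expression
$$
\kappa(a,b,c)=\frac{u_{a,b}(x+c)\,u_{a,c}(x)}{u_{a,b}(x)\,u_{a,c}(x+b)}
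$$
has trivial divisor in $x$ and does not depend on the scalars. So it defines a morphism $\kappa:G^3\to\Gm$, equal to $1$ whenever one argument is $0$. By Rosenlicht's lemma $\kappa$ is a character. It is trivial on each factor, so $\kappa=1$.
\end{proof}

\begin{prop}
\label{wave}
There are series $y_n\in t^{-|n|}(1+tK[[t]])$, for $n\in L$, with the following properties, where $y_i=y_{e_i}$.
\begin{enumerate}[(i)]
\item $y_{n+m}=y_n\,\s^n(y_m)$ and $y_i-y_j=u_{ij}$.
\item The coefficients of $y_n$ are regular outside $\Theta\cup\Theta_n$.
\item For every $E\in\D$ there is $\psi_E\in1+t\,\O_P(\Theta)_E[[t]]$ such that, for all $n$, the coefficients of $\psi_Ey_n$ lie in $\O_P(\Theta_n)_E$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct pairs $(\eta_r,\ell_r)$, $r\geq1$. Here $\eta_r\in H^0(P,K/\O_P)$ is supported on $\Theta$, and $\ell_r$ is a cocycle on $L$ related to $\eta_r$ by (\ref{lin}). In particular $\ell_r(n)$ is regular outside $\Theta\cup\Theta_n$. We fix representatives $\eta_{r,E}\in K$ of $\eta_r$ at each $E\in\D$, equal to $0$ if $E\not\subset\Theta$. Given the pairs with $r\leq s$, we set
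$$
y_n=t^{-|n|}\exp\Bigl(\sum_{r\leq s}\ell_r(n)t^r\Bigr),\qquad \psi_E=\exp\Bigl(\sum_{r\leq s}\eta_{r,E}\,t^r\Bigr).
$$
Then $y_{n+m}=y_n\s^n(y_m)$, and (\ref{lin}) gives
\begin{equation}
\label{unit}
t^{|n|}\psi_E\,y_n\in\s^n(\psi_{E+n})\cdot\bigl(1+t\,\O_{P,E}[[t]]\bigr).
\end{equation}
The induction hypothesis is:
\begin{enumerate}[(a)]
\item $y_i-y_j-u_{ij}\in t^sK[[t]]$;
\item the coefficients of $t,\ldots,t^s$ in $\psi_E$ lie in $\O_P(\Theta)_E$, for all $E\in\D$.
\end{enumerate}
It holds for $s=0$. If it holds for all $s$, the proposition follows by passing to the limit. So assume it for $s$, and let $\delta_{ij}$ be the coefficient of $t^s$ in $y_i-y_j-u_{ij}$. This function is tame, and $\delta_{ji}=-\delta_{ij}$.

\smallskip
\noindent{\it Step 1. We have}
\begin{equation}
\label{triangles}
\cyc\delta_{ij}=0,\qquad\qquad\cyc\s_l\delta_{ij}=0.
\end{equation}
The first relation follows from (T2). Since $y_i\s_i(y_j)=y_j\s_j(y_i)$, we have $\cyc y_l\,\s_l(y_i-y_j)=0$. On the other hand, Lemma~\ref{cube} and (T2) give
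$$
\cyc y_l\,\s_l(u_{ij})=c_{ijl}\cyc y_lu_{ij}=c_{ijl}\bigl(u_{ij}(y_l-y_i)+u_{li}(y_j-y_i)\bigr).
$$
By (a) this lies in $t^sK[[t]]$. Subtracting the two sums and taking the coefficient of $t^{s-1}$ gives the second relation.

\smallskip
\noindent{\it Step 2. The polar part of $\delta_{ij}$.}
Let $\xi\in\Pi$ have as entry at $E$ the coefficient of $t^{s+1}$ in $\psi_E$. It is supported on $\Theta$. Now $\delta_{ij}$ is the coefficient of $t^{s+1}$ in
$$
t\psi_Ey_i-t\psi_Ey_j-tu_{ij}\psi_E.
$$
By (\ref{unit}) and (b), the first term contributes $(\s_i\xi)_E$ modulo $\O_P(\Theta_i)_E$, and similarly for the second. By (b) and (T2), the third contributes an element of $\O_P(\Theta_i+\Theta_j)_E$. Therefore
$$
\epsilon_{ij}:=[\delta_{ij}]-(\s_i-\s_j)\xi
$$
is bounded by $\Theta_i+\Theta_j$. By (T1) and antisymmetry we can write uniquely $\epsilon_{ij}=\s_ir_{ij}-\s_jr_{ji}$, with every $r_{ij}\in\Pi$ bounded by $\Theta$.

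The $\epsilon_{ij}$ satisfy both relations (\ref{triangles}). The first, read along $\Theta_i$, shows that $r_{ij}=r_i$ is independent of $j$. The second then becomes
$$
\cyc\s_i\s_j(r_j-r_i)=0.
$$
Its three terms are supported on $\Theta_{ij}$, $\Theta_{jl}$ and $\Theta_{li}$, no two of which have a common component. So all the $r_i$ are equal to one element $r$, and
\begin{equation}
\label{polar}
[\delta_{ij}]=(\s_i-\s_j)(\xi+r).
\end{equation}

\smallskip
\noindent{\it Step 3. The correction.}
The elements $e_i-e_1$, $i\geq2$, are a basis of $\Lambda$. Define $\ell$ on this basis by $\s_1\ell(e_i-e_1)=-\delta_{i1}$. It extends to a cocycle on $\Lambda$ provided that
$$
(\s_i-\s_1)\delta_{j1}=(\s_j-\s_1)\delta_{i1},
$$
and this follows from (\ref{triangles}) applied to $i,j,1$.

Set $\bar\eta=-\xi-r$. By (\ref{polar}), the relation $[\ell(\lambda)]=(\s^\lambda-1)\bar\eta$ holds on the basis, hence on $\Lambda$. Lemmas~\ref{glue} and \ref{extend} now give a section $\eta_{s+1}$ inducing $\bar\eta$, and a cocycle $\ell_{s+1}$ on $L$ extending $\ell$.

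Including the new pair changes $y_i$ by $t^s\ell_{s+1}(e_i)$ modulo $t^{s+1}$. Since $\ell_{s+1}(e_i)-\ell_{s+1}(e_1)=-\delta_{i1}$, condition (a) holds for $s+1$. The coefficient of $t^{s+1}$ in the new $\psi_E$ has class $\xi_E+\bar\eta_E=-r_E$, so (b) holds as well.
\end{proof}

\section{Constructing the curve}

\subsection{The coordinate ring}

\begin{nota}
\label{W}
Define commuting bijections $T_i$ of $K((t))$ by $T_i(v)=y_i\s_i(v)$. They are $\C((t))$-linear, and semilinear over $K$. Let $W$ be the $K$-span of the $y_n$ with $n\geq0$ (that is, all $n_i\geq 0$). Thus $1\in W$ and $T_iW\subset W$.

A {\it path} is a sequence $0=n_0,n_1,n_2,\ldots$ in $L$ whose steps are basis vectors. By \ref{wave}(i) we have
$$
y_{n+e_i}-y_{n+e_j}=\s^n(u_{ij})\,y_n.
$$
By induction on $|n|$, it follows that the $y_{n_m}$ along any path span $W$. As $y_{n_m}$ has leading term $t^{-m}$, they are a basis, and
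\begin{equation}
\label{split}
K((t))=W\oplus tK[[t]],\qquad\qquad W=K\oplus T_iW.
\end{equation}
For $f\in\C((t))$ write $f=f^++f^-$, with $f^+\in W$ and $f^-\in tK[[t]]$. Define $\gamma_i=\gamma_i(f)\in K$ by $f^+\in\gamma_i+T_iW$.

Finally, let $E\in\D$. By (T1), $E$ lies in at most one of $\Theta_{n+e_1}$ and $\Theta_{n+e_2}$. Hence {\it any initial segment of a path can be continued so that $E\not\subset\Theta_{n_m}$ for all the new terms}.
\end{nota}

\begin{lemma}
\label{gamma}
Let $f\in\C((t))$ and $i\neq j$. Then
\begin{enumerate}[(i)]
\item $\gamma_i+\s_i\gamma_j=\gamma_j+\s_j\gamma_i$;
\item $\gamma_i\in H^0(P,\O_P(\Theta+\Theta_i))$;
\item $[\gamma_i]=(\s_i-1)\rho(f)$, where $\rho(f)\in\Pi$ is independent of $i$, is linear in $f$, and lies in the image of $H^0(\Theta,\O_\Theta(\Theta))$;
\item $(T_i-T_j-u_{ij})f^-=u_{ij}(\gamma_i-\s_j\gamma_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
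(i) The plane $V=K\oplus Ky_i=K\oplus Ky_j$ satisfies $K((t))=tK[[t]]\oplus V\oplus T_iT_jW$. Consider the endomorphism of $V$ given by multiplication by $f$ followed by projection. We have
$$
f\in\gamma_i+Ky_i+T_iT_jW+tK[[t]],\qquad fy_i=T_if\in\s_i(\gamma_j)y_i+T_iT_jW+K[[t]].
$$
So its trace is $\gamma_i+\s_i\gamma_j$. The endomorphism does not change when $i$ and $j$ are interchanged.

(ii) The function $\gamma_i$ is obtained by dividing successively by finitely many monic series $y_n$, so it is tame. Let $E\in\D$. Choose a path with $n_1=e_i$ and $E\not\subset\Theta_{n_m}$ for $m\geq2$, and set $b_m=\psi_Ey_{n_m}$. By \ref{wave}(iii), the coefficients of $b_m$ lie in $\O_P(\Theta)_E$ for $m=0$, in $\O_P(\Theta_i)_E$ for $m=1$, and in $\O_{P,E}$ for $m\geq2$.

Write $f^+=\sum k_my_{n_m}$, so that $k_0=\gamma_i$. Then $fb_0\equiv\sum k_mb_m$ modulo $tK[[t]]$. Comparing coefficients in descending order of $m$, we get $k_m\in\O_P(\Theta)_E$ for $m\geq1$. The constant terms then give $k_0\in\O_P(\Theta+\Theta_i)_E$.

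(iii) By (ii) and (T1), we can write uniquely $[\gamma_i]=\s_ir_i'-r_i$ with $r_i,r_i'$ bounded by $\Theta$. Reading (i) along $\Theta_i$ gives $r_i'=r_j$ for all $j\neq i$. As $N\geq3$, all the $r_i$ and $r_i'$ are equal; call this element $\rho(f)$. By (i), the $\gamma_i$ define a cocycle $\gamma$ on $L$, and $[\gamma(n)]=(\s^n-1)\rho(f)$. Now apply Lemma~\ref{glue}.

(iv) The operator $\Delta=T_i-T_j-u_{ij}$ kills $\C((t))$. Hence $\Delta f^-=-\Delta f^+$ lies in $K[[t]]\cap W=K$, and can be computed modulo $T_iW$. Modulo $T_iW$ we have $f^+\equiv\gamma_i$, $T_if^+\equiv0$ and $T_jf^+\equiv\s_j(\gamma_i)y_j\equiv-\s_j(\gamma_i)u_{ij}$. The formula follows.
\end{proof}

Set $R=W\cap\C((t))$. If $f\in R$ and $n\geq 0$, then $fy_n=T_1^{n_1}\cdots T_N^{n_N}f\in W$. So
$$
R=\{f\in\C((t)):fW\subset W\},
$$
and $R$ is a ring. By (\ref{split}), $R\cap\C[[t]]=\C$.

\begin{prop}
\label{ring}
The kernel of $\rho$ is $R\oplus t\C[[t]]$. In particular, this subspace has codimension at most $h^0(\Theta,\O_\Theta(\Theta))$ in $\C((t))$. Moreover, $\gamma_i(f)$ is constant for every $f\in R$.
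\end{prop}

\begin{proof}
Clearly $\rho$ vanishes on $t\C[[t]]$. If $f\in R$, then $f^-=0$, so $\gamma_i=\s_j\gamma_i$ by \ref{gamma}(iv). The poles of $\gamma_i$ are then bounded by $\Theta_j+\Theta_{ij}$. In particular it has none along $\Theta_i$, so $\rho(f)=0$.

Conversely, suppose $\rho(f)=0$. Then every $\gamma_i$ is regular on $P$, hence constant. By \ref{gamma}(iv), $v=f^-$ satisfies $T_iv-T_jv=u_{ij}v$ for all $i\neq j$. The leading coefficient $k$ of any nonzero solution satisfies $\s_ik=\s_jk$, so it is constant by (\ref{dense}). Every power of $t$ is a solution, so we can subtract the leading term and repeat. Thus $f^-\in t\C[[t]]$, and $f^+=f-f^-\in R$.
\end{proof}

\begin{nota}
\label{curve}
We now use the standard construction of \cite{M1}. Let $R_m\subset R$ consist of the elements with a pole of order at most $m$. By \ref{ring}, all large orders occur. Hence $X=\operatorname{Proj}\bigoplus_mR_m$ is an integral projective curve. It is the union of $\Spec R$ and of one smooth point $p_0$, whose completed local ring is $\C[[t]]$. Since $H^1(X,\O_X)=\C((t))/(R+\C[[t]])$, we get
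\begin{equation}
\label{genus}
p_a(X)\leq h^0(\Theta,\O_\Theta(\Theta)).
\end{equation}
The ring $R$ acts on $W/T_iW=K$ through $\gamma_i:R\to\C$. Let $\mathfrak m_i$ be the kernel of this homomorphism and $p_i\in\Spec R$ the corresponding point.
\end{nota}

\begin{lemma}
\label{smooth}
The points $p_1,\ldots,p_N$ are smooth and distinct.
\end{lemma}

\begin{proof}
Let $\wt R\subset\C((t))$ be the normalization of $R$, let $\mathfrak c$ be the conductor, and set $\wt W=\wt RW$. The space $W$ contains $R\otimes K$ with finite codimension. So $\wt W$ is an invertible module over the Dedekind domain $\wt R\otimes K$. As $\mathfrak c\wt W\subset W$, the quotient $\wt W/W$ has finite dimension over $K$, and $T_i\wt W/T_iW$ has the same dimension. Therefore
$$
\dim_K\wt W/T_i\wt W=\dim_KW/T_iW=1.
$$
Since $W$ generates $\wt W$, the map $W/T_iW\to\wt W/T_i\wt W$ is an isomorphism. It follows that $T_i\wt W=\mathfrak q\wt W$ for a maximal ideal $\mathfrak q\subset\wt R$ over $\mathfrak m_i$, and that $T_iW=W\cap T_i\wt W$. By induction,
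$$
T_i^mW=W\cap\mathfrak q^m\wt W\qquad\text{for all } m\geq0.
$$

Write $\mathfrak c=\mathfrak q^c\mathfrak b$, with $\mathfrak b$ prime to $\mathfrak q$. Then
$$
\mathfrak b\,T_i^cW\subset\mathfrak c\wt W\subset W\cap\mathfrak q^c\wt W=T_i^cW.
$$
Hence $\mathfrak bW\subset W$, that is, $\mathfrak b\subset R$. An ideal of $\wt R$ contained in $R$ is contained in $\mathfrak c$. So $c=0$, and $p_i$ is smooth.

Now $T_iW=\mathfrak m_iW$. As $y_i-y_j=u_{ij}\notin T_iW$, we have $T_iW\neq T_jW$, and so $p_i\neq p_j$.
\end{proof}

\subsection{The map to the compactified Jacobian}

\begin{thm}
\label{main}
Let $(P,\Theta)$ be a $G$-pair. Let $a_1,\ldots,a_N\in G$, $N\geq3$, satisfy {\rm(T1)}, and suppose that their differences generate a Zariski dense subgroup. Then {\rm(T2)} holds if and only if there exist
\begin{enumerate}[(i)]
\item an integral projective curve $X$ with distinct smooth points $p_0,\ldots,p_N$,
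\item a homomorphism $\phi:G\to\Pic^0X$ with $\phi(a_i)=\O_X(p_0-p_i)$,
\item a $\phi$-equivariant morphism $\mu:P\to\PX$,
\end{enumerate}
such that $\Theta=\mu^*\Theta(X)$ as Cartier divisors. These can be chosen so that
$$
p_a(X)\leq h^0(\Theta,\O_\Theta(\Theta))
$$
and $\mathcal End(\mu(x))=\O_X$ for all $x$ in the open orbit.
\end{thm}

\begin{proof}
The ``if'' part is Proposition~\ref{fay}. Assume (T2), and let $X,p_0,\ldots,p_N$ be as in \ref{curve}. Then (i) holds by \ref{smooth}, and the bound on the genus is (\ref{genus}). Set $U=P\smallsetminus\Theta$.

\smallskip
\noindent{\it Step 1. The map $\mu$ on $U$.}
For $m\geq0$ let $w_m=(t^{-m})^+\in W$. Its coefficients are tame. If $E\in\D$ is not in $\Theta$, choose a path with $E\not\subset\Theta_{n}$ for all its terms $n$. By \ref{wave}(ii), the coefficients of $w_m$ are regular along $E$. Hence they are regular on $U$.

The $w_m$ are a basis of $W$, and the coordinates of an element in this basis are among its coefficients. So $\mathcal W=\bigoplus\O_Uw_m$ is an $R\otimes\O_U$-module. Filter it by the order of pole. Its Rees module is finitely generated and has free graded pieces, so it defines a coherent sheaf on $X\times U$, flat over $U$.

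After twisting by $\O_X(-p_0)$, the fiber $F_x$ over $x\in U$ is described as follows. Its module of sections on $\Spec R$ is $W_x=\bigoplus\C w_m(x)\subset\C((t))$, and its completed stalk at $p_0$ is $t\C[[t]]$. As $W_x$ contains $R$ with finite codimension, $F_x$ is torsion free of rank one. As $\C((t))=W_x\oplus t\C[[t]]$, it has no cohomology. We obtain a morphism
$$
\mu:U\longrightarrow\PX\smallsetminus\Theta(X).
$$

\smallskip
\noindent{\it Step 2. Translation by $a_i$.}
Suppose that $x$ and $x+a_i$ lie in $U$. The series $T_iw_m$ are a monic basis of $T_iW$, with coefficients regular at $x$. We can therefore specialize the relations $W=K\oplus T_iW$ and $\mathfrak m_i\subset T_iW$. We find that $y_i(x)W_{x+a_i}$ is an $R$-submodule of $W_x$, with quotient $R/\mathfrak m_i$. Multiplication by $y_i(x)$ also maps $t\C[[t]]$ onto $\C[[t]]$. Since $p_i$ is smooth, this gives
\begin{equation}
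\label{shift}
F_{x+a_i}\cong F_x(p_0-p_i).
\end{equation}

\smallskip
\noindent{\it Step 3. The homomorphism $\phi$.}
Let $\Gamma\subset G\times\Pic^0X$ be the set of pairs $(a,M)$ such that $\mu(x+a)=\mu(x)\otimes M$ whenever $x$ and $x+a$ lie in $U$. Since $P$ is integral and $\PX$ is separated, $\Gamma$ is a closed subgroup. By (\ref{shift}) it contains the pairs $(a_i,\O_X(p_0-p_i))$, so it maps onto $G$.

Consequently the sheaves $F_x$, for $x\in U$ in the open orbit, differ by line bundles. So the ring $R'=\operatorname{End}_R(W_x)\subset\C((t))$ is the same for all these $x$. If $f\in R'$, then $f\in W_x$, so $f^-(x)=0$ for all these $x$. Thus $f^-=0$ and $f\in R$. This proves that $\mathcal End(F_x)=\O_X$.

If $(0,M)\in\Gamma$, then $M\cong\mathcal Hom(F_x,F_x\otimes M)\cong\O_X$. Hence $\Gamma$ is the graph of a homomorphism $\phi$ as in (ii). The translates of $U$ cover $P$, so the formula $\mu(x)=\mu(x+a)\otimes\phi(a)^{-1}$ extends $\mu$ to an equivariant morphism on $P$.

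\smallskip
\noindent{\it Step 4. The divisor.}
By Step 1, $\mu^*\Theta(X)$ is supported on $\Theta$. Trivialize $F_x$ at $p_0$ by the generator $t$ of $t\C[[t]]$. The sections in Proposition~\ref{fay} are then $s_0=1$ and $s_i=y_i(x)$. So the functions defined by (\ref{sij}) are the given $u_{ij}$.

Comparing divisors, we find that $D=\Theta-\mu^*\Theta(X)$ satisfies
$$
D_{a_1}=D+D_{a_1+a_2}-D_{a_2}.
$$
The left side is supported on $\Theta_1$, and no component of $\Theta_1$ occurs on the right. So $D$ has multiplicity zero along every component of $\Theta$. Since $P$ is $S_2$, we get $D=0$.
\end{proof}

\begin{cor}
\label{rigid}
Let $(P,\Theta)$ be a $G$-pair with a generating trisecant system. Suppose that no nonzero element of $G$ preserves $\Theta$, and that $h^0(\Theta,\O_\Theta(\Theta))=\dim G$. Then $\phi$ is an isomorphism of $G$ onto the generalized Jacobian of $X$.
\end{cor}

\begin{proof}
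The kernel of $\phi$ preserves $\Theta=\mu^*\Theta(X)$, so it is trivial. The group $\Pic^0X$ is connected, of dimension $p_a(X)\leq\dim G$.
\end{proof}

\section{Degenerate abelian varieties}

\subsection{Stable pairs}

By a {\it degenerate principally polarized abelian variety} we mean a stable semiabelic pair $(P,\Theta)$ which is a limit of principally polarized abelian varieties in the moduli space of \cite{A1}. Its group $G$ is an extension of an abelian variety $B$ by a torus $T$. We call the pair irreducible if $P$ is. We use the following results; see \cite[\S\S3--4]{AN} and \cite{A1} for (i)--(iii), and \cite{A2} for (iv).

\begin{fact}
\label{facts}
Let $(P,\Theta)$ be irreducible of dimension $g\geq1$.
\begin{enumerate}[(i)]
\item $(P,\Theta)$ is a $G$-pair, $P$ is Cohen--Macaulay, and $\Theta$ is ample.
\item $h^1(\O_P)=g$. For $n>0$, $h^0(\O_P(n\Theta))=n^g$ and the higher cohomology vanishes.
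\item The normalization of $P$ is fibered over a $B$-torsor in toric varieties for $T$, polarized by $\Theta$ with a polytope $Q$. The translates of $Q$ by the character lattice form a face-to-face tiling whose vertices are the lattice points. Each vertex of $Q$ gives a section of the fibration, which is an orbit, and $\Theta$ cuts a principal polarization on it.
\item If $X$ is an irreducible nodal curve of genus $g$, then $(\PX,\Theta(X))$ is such a pair, with group $\Pic^0X$.
\end{enumerate}
\end{fact}

By (iii), $Q$ has volume $1$, the volume of a fundamental domain of the lattice. On a general fiber, $\Theta$ is defined by a Laurent polynomial with Newton polytope $Q$.

\begin{lemma}
\label{principal}
If $(P,\Theta)$ is irreducible of dimension $g$, then $h^0(\Theta,\O_\Theta(\Theta))=g$, and no nonzero element of $G$ preserves $\Theta$.
\end{lemma}

\begin{proof}
The first claim follows from \ref{facts}(ii) and the sequence $0\to\O_P\to\O_P(\Theta)\to\O_\Theta(\Theta)\to0$.

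Suppose that $a$ preserves $\Theta$. Its image in $B$ preserves a principal theta divisor, so $a\in T$. Restricting to a general fiber, we see that all vertices of $Q$, viewed as characters, take the same value on $a$. The differences of these vertices generate the lattice, because the $1$-skeleton of the tiling is connected. Hence $a=0$.
\end{proof}

\subsection{Characterizing compactified Jacobians}

\begin{thm}
\label{schottky}
Let $(P,\Theta)$ be an irreducible degenerate principally polarized abelian variety of dimension $g\geq1$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is an irreducible nodal curve $X$, possibly smooth, with $G\cong\Pic^0X$ and $(P,\Theta)\cong(\PX,\Theta(X))$ equivariantly.
\item $(P,\Theta)$ has a generating trisecant.
\item $(P,\Theta)$ has a generating trisecant system.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary~\ref{exist} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Assume (iii), and let $X,\phi,\mu$ be given by Theorem~\ref{main}. By \ref{rigid} and \ref{principal}, $\phi$ is an isomorphism.

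\smallskip
\noindent{\it Step 1. $X$ is nodal.}
The group $\Pic^0X$ has no unipotent part, so $X$ is seminormal \cite[\S9.2]{BLR}. Let $\nu:Y\to X$ be the normalization. Each singular point $z$ is obtained by identifying the $m_z\geq2$ points of $\nu^{-1}(z)$ transversally, and
$$
T=\prod_z\Gm^{\nu^{-1}(z)}/\Gm .
$$
For $q\in\nu^{-1}(z)$, let $\beta_q:\Gm\to T$ be the corresponding cocharacter.

Let $F=\mu(x)$ with $x$ general, and let $M=\nu^*F/\text{torsion}$. At each $z$ the conductor is the maximal ideal. Hence $F\subset\nu_*M$ consists of the sections whose values lie in certain subspaces $S_z\subset\bigoplus_{q\in\nu^{-1}(z)}M|_q$. An element $(c_q)$ of $T$ acts on $F$ by rescaling the coordinates of these subspaces. For $m\gg0$, the cohomology of the resulting sheaf is computed by the square matrix
$$
H^0(Y,M(mp_0))\oplus\bigoplus_zS_z\longrightarrow M(mp_0)/M\ \oplus\ \bigoplus_qM|_q
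$$
which sends $(s,v)$ to the polar part of $s$ and the differences $s(q)-c_qv_q$. Each $c_q$ appears in only one row, so the determinant has degree at most $1$ in $c_q$.

Since $\Theta=\mu^*\Theta(X)$, a general orbit of $\beta_q$ meets $\Theta$ in a scheme of length at most $1$. This length is the width of $Q$ with respect to the linear form $\beta_q$. So all these widths are at most $1$.

Now omit one point $q_z$ from each $\nu^{-1}(z)$. The remaining $\beta_q$ are a basis of the cocharacter lattice. Thus, in these coordinates, $Q$ is contained in a unit cube. As $Q$ has volume $1$, it equals this cube. But $\beta_{q_z}$ is minus the sum of $m_z-1$ of the coordinates, so the corresponding width is $m_z-1$. Therefore $m_z=2$ for all $z$.

\smallskip
\noindent{\it Step 2. $\mu$ is an isomorphism.}
At a node, a rank one torsion free sheaf with $\mathcal End(F)=\O_X$ is invertible. So $\mu$ maps the open orbit isomorphically onto $\Pic^{g-1}X$, and $\mu$ is birational. It is finite, because $\mu^*\Theta(X)$ is ample. By \ref{facts}(ii) and (iv), the cokernel of $\O_{\PX}\hookrightarrow\mu_*\O_P$ has Hilbert polynomial $n^g-n^g=0$. Hence it vanishes.
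\end{proof}

\begin{remark}
Suppose that $B$ is simple and that $G$ has no nonconstant regular functions. Then a trisecant is generating as soon as one difference $a_i-a_j$ has infinite order in $B$. Indeed, the closed subgroup $H$ which it generates maps onto $B$. So $G/H$ is a torus, and must be trivial.
\end{remark}

\begin{example}
\label{needed}
The word ``generating'' cannot be dropped from Theorem~\ref{schottky}, even if $\Theta$ is irreducible. We use the rank one degenerations of \cite{M2}. Let $X_0$ be obtained by identifying two distinct points $p,q$ of a smooth curve $C$ of genus at least $2$. Its theta function is $\theta_0(z,w)=\theta_C(z)+w\theta_C(z+b)$, where $b=p-q$.

Let $(B',\theta')$ be an indecomposable principally polarized abelian variety which is not a Jacobian, and let $0\neq b'\in B'$. The rank one degeneration with abelian part $JC\times B'$ and shift $(b,b')$ is irreducible. Its theta divisor is irreducible too, and has equation
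$$
\theta_C(z)\theta'(z')+w\,\theta_C(z+b)\theta'(z'+b')=\theta'(z')\,\theta_0\Bigl(z,\;w\,\frac{\theta'(z'+b')}{\theta'(z')}\Bigr).
$$
The subgroup $\Pic^0X_0\subset G$ does not move $z'$. So every trisecant identity for $\theta_0$ holds for this function as well. But the pair is not the compactified Jacobian of any stable curve, since its polarized abelian part is not a product of Jacobians.
\end{example}

\section{Two applications}

\subsection{Hyperelliptic curves}

In \cite[Theorem 5.2.4]{C}, hyperelliptic curves are characterized among irreducible nodal curves by the dimension of $W^1_{g-1}$. The following criterion does not presuppose the existence of a curve.

\begin{cor}
An irreducible degenerate principally polarized abelian variety of dimension $g\geq3$ is the compactified Jacobian of a hyperelliptic irreducible nodal curve if and only if it has a generating trisecant with $a_3=a_1+a_2$.
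\end{cor}

\begin{proof}
By \cite[Proposition 5.2.1]{C}, an irreducible nodal curve $X$ is hyperelliptic if and only if it has a line bundle $H_X$ of degree $2$ with two independent sections. Given the trisecant, apply Theorems~\ref{main} and \ref{schottky}. The relation $a_3=a_1+a_2$ becomes $p_0+p_3\sim p_1+p_2$, which provides $H_X$.

Conversely, $H_X$ is globally generated, since $X\not\cong\mathbb P^1$. Take $p_1,p_3$ very general, and define $p_0,p_2$ by requiring $p_0+p_3$ and $p_1+p_2$ to lie in $|H_X|$. The four points are smooth and distinct. As in \ref{exist}, (T2) holds and $a_1-a_3$ generates a dense subgroup. Condition (T1) follows from Lemma~\ref{principal} and the irreducibility of $\Theta(X)$.
\end{proof}

\subsection{Linear groups}

When $G$ is affine, Theorem~\ref{main} describes the solutions of the discrete KP equation of soliton, rational and mixed type.

\begin{cor}
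Let $\theta$ be a regular function on $G=\Gm^r\times\Ga^s$ which is neither zero nor a unit. Let $a_1,\ldots,a_N\in G$, $N\geq3$, have differences generating a Zariski dense subgroup. Suppose that $\theta(z),\theta(z+a_1),\ldots,\theta(z+a_N)$ are pairwise coprime, and that there are distinct constants $\lambda_i$ such that
$$
\cyc(\lambda_i-\lambda_j)\,\theta(z+a_i+a_j)\,\theta(z+a_l)=0
$$
for all distinct $i,j,l$. Then there exist an integral curve $X$ with normalization $\mathbb P^1$, a sheaf $F\in\PX$ and a homomorphism $\phi:G\to\Pic^0X$ such that, up to a unit, $\theta(z)$ is the determinant of the cohomology of $F\otimes\phi(z)$.
\end{cor}

\begin{proof}
Extend $\dv\theta$ to a normal $G$-pair, as in \ref{compactify}. Set
$$
u_{ij}=(\lambda_i-\lambda_j)\frac{\theta(z)\,\theta(z+a_i+a_j)}{\theta(z+a_i)\,\theta(z+a_j)}.
$$
Every boundary divisor is $G$-stable, so $u_{ij}$ has order zero along it. Hence (T1) and (T2) hold, and Theorem~\ref{main} applies; take $F=\mu(0)$. Since $G$ is affine, it maps trivially to the Jacobian of the normalization $Y$ of $X$. So $p_0\sim p_1$ on $Y$, and $Y\cong\mathbb P^1$.
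\end{proof}

\end{document}
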